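\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hyphens]{url}
\usepackage[hidelinks]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypotheses}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fpb}{{\bar{\mathfrak{p}}}}
\newcommand{\ff}{\mathfrak{f}}
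\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Eu}{\mathcal{E}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tam}{\operatorname{Tam}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Global reciprocity and the $p$-adic BSD quotient]{Global reciprocity, derived Heegner classes and the $p$-adic Birch and Swinnerton-Dyer quotient in rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11G40; Secondary 11G05, 11R23}
\keywords{Elliptic curves, $p$-adic $L$-functions, $p$-adic heights, Heegner points, global duality}

\begin{abstract}
For a curve $y^2=x^3-Dx$ of rank two and a good prime $p\equiv1\pmod4$, Calonge Fabregat has proved an exact formula for the $p$-adic Birch and Swinnerton-Dyer quotient $q_p$ in terms of a derived Heegner class, and has deduced the class of $q_p$ modulo squares. That proof descends from the main conjecture for a quartic CM field. We give a shorter one, without any main conjecture in several variables and without the class number hypothesis. The leading form of the relevant two-variable $p$-adic $L$-function has degree at most three, and global reciprocity, applied to a single cohomology class, locates three of its zeros. The same lemma determines the quadratic term of the Katz measure, with no main conjecture at all.
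\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Fix a fourth-power-free integer $D$ such that $E\colon y^2=x^3-Dx$ has rank two over $\Q$ and root number $+1$, and a good prime $p\equiv1\pmod4$. Write $\alpha$ for the unit root of Frobenius at $p$ and $H$ for the matrix of cyclotomic $p$-adic heights of a basis $P_1,P_2$ of $E(\Q)$ modulo torsion. If $\det H\ne0$, the quotient $q_p$ is defined by the expansion of the cyclotomic $p$-adic $L$-function in $X=s-1$:
\begin{equation}\label{eq:qp}
L_p(E,X)=\Eu\,q_p\det H\cdot X^2+O(X^3),\qquad \Eu=(1-\alpha^{-1})^2 .
\end{equation}
Mazur, Tate and Teitelbaum \cite{MTT} conjecture that $q_p$ is $\#\Sha(E/\Q)\Tam(E)/\#E(\Q)_{\rm tors}^2$, where $\Tam(E)$ is the product of the Tamagawa numbers. In particular $q_p/\Tam(E)$ should be a square.

The main theorem of Calonge Fabregat \cite{CF} exhibits a square root: up to an explicit factor, $q_p$ is the square of the coordinate of a derived Heegner class. The hard step is to show that the leading form of a two-variable $p$-adic $L$-function is proportional to the determinant of the pencil $Xh_c+Yh_a$ of cyclotomic and anticyclotomic heights. In \cite{CF} this is deduced from Hsieh's main conjecture \cite{Hsieh14} over a $\Zp^3$-extension. A parallel statement for the Katz measure is deduced there from Rubin's two-variable main conjecture.

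A main conjecture gives much more than this step requires. A binary form is determined up to a constant by its zeros, and the constant can be read on the cyclotomic line. To find the zeros it is enough to know that the $L$-function is the image of one global cohomology class. If a point $P$ lies in the kernel of $xh_c+yh_a$, reciprocity between $P$ and that class shows that either the leading form vanishes at $(x,y)$ or $\log P=0$. This is Lemma~\ref{lem:key}, and both results follow from it quickly.

\subsection{Results}
\emph{The Katz measure.} Let $\mathcal F(a,b)$ be the two-variable Katz function centred at the Gr\"ossencharacter of $E$, and $j$ the anticyclotomic height of the pair $([i]P_1,P_2)$. These and the constants $f_0,\omega_E,\Omega_p$ are specified in \S\ref{ss:curves} and \S\ref{ss:katz}. Put $e=p-1$.

\begin{introtheorem}[Theorem~\ref{thm:quadratic}, Corollary~\ref{cor:digits}]\label{thm:katz}
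If $\Sha(E/\Q(i))[p^\infty]$ is finite and $\det H\ne0$, then, up to terms of degree at least three,
\[\mathcal F(a,b)=\tfrac14f_0\,\omega_E\,\Omega_p\,e^2\,\Eu\,q_p\bigl[(a-b)^2\det H-(a+b)^2j^2\bigr].\]
If also $a_p\not\equiv1\pmod p$, the congruences \eqref{eq:congr} hold; and if in addition $v_p(j)=1$ and $p\ge m+3$, formula \eqref{eq:digits} computes $q_p$ modulo $p^m$ from $m$ central Hecke $L$-values.
\end{introtheorem}

\emph{Derived Heegner classes.} The following is the main theorem. Let $F=\Q(\sqrt{-d})$ be an imaginary quadratic field with character $\chi$, in which $p$ and the bad primes of $E$ split and for which $E^\chi$ has analytic rank one. Let $P_3$ generate $E^\chi(\Q)$ modulo torsion, and put
\begin{equation}\label{eq:Qv}
Q_v=h_a(P_2,P_3)P_1-h_a(P_1,P_3)P_2,\qquad q_\infty(E^\chi)=\frac{L'(E^\chi,1)}{\Omega_{E^\chi}\,\hat h(P_3)} .
\end{equation}
Here $h_a$ is the height attached to an anticyclotomic logarithm $\ell_a$ of $F$. Let $\mathcal D$ be the derivative of the $\Lambda$-adic Heegner class with respect to a generator $\sigma_a$ of the anticyclotomic Galois group (\S\ref{ss:identity}), and $c_E$ the Manin constant of the modular parametrisation used to form it.

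\begin{introtheorem}[Theorems~\ref{thm:identity} and~\ref{thm:square}, Lemma~\ref{lem:SF}]\label{thm:main}
Suppose that $L_p(E,X)$ vanishes to order exactly two and that $Q_v$ has non-zero cyclotomic height. Then $\det H\ne0$, $\mathcal D=\zeta Q_v$ for some $\zeta\in\Qp^\times$, and
\begin{equation}\label{eq:main}
q_p=\frac1{S_F}\Bigl(\frac{2\,\ell_a(\sigma_a)\,\zeta}{(1-\alpha^{-1})^2}\Bigr)^2 .
\end{equation}
Here $S_F=c_E^2s_F\in\Q^\times$, with $s_F=q_\infty(E^\chi)$ for $D>0$ and $s_F=\frac12q_\infty(E^\chi)$ for $D<0$. Moreover $q_ps_F$ and $q_p/\Tam(E)$ are squares in $\Qp^\times$.
\end{introtheorem}

Theorem~\ref{thm:katz} is \cite[Thm.~3.5, Cor.~3.6, Thm.~3.7]{CF}, and Theorem~\ref{thm:main} is \cite[Thms.~5.9, 6.2, 6.4]{CF}. The latter is proved there under the further assumptions that $E$ has analytic rank two and that $p$ does not divide the relative class number of $\Q(i,\sqrt{-d})$.

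\subsection{Relation to previous work}
From the proof in \cite{CF} we keep the presentation of the Selmer complex by a square matrix, the final comparison with Howard's formula \cite{Howard05}, and the arguments for Corollary~\ref{cor:digits} and Section~\ref{sec:square}. We write these out, and quote no result of \cite{CF}. We no longer need Hsieh's theorem, the descent of characteristic ideals from three variables to two and to one, the study of the residual representation, or the comparison of the Katz function of $\Q(i,\sqrt{-d})$ with the Rankin function of $E/F$. The determination of the sign of Howard's height also goes, because that sign cancels. In exchange we use the Beilinson--Flach class of $E/F$ and one explicit reciprocity law for it \cite{KLZ,BSTW,CGS}. This is a substantial theorem, but its statement involves no heights and no bound on a Selmer group, and we run no Euler system argument with it. For Theorem~\ref{thm:katz} nothing is needed in exchange. We drop the two-variable main conjecture and Perrin-Riou's leading-term theorem \cite[Thm.~V.17]{PR84}, and keep Yager's construction of the Katz measure from elliptic units.

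Another way to shorten \cite{CF} would be to quote the results on the two-variable main conjecture for $E/F$ in \cite[Thm.~1.4.1]{BCS} or \cite[Thm.~1.2]{YZ}. Their proofs use the same Beilinson--Flach class, and in addition its second reciprocity law, Eisenstein congruences on unitary groups and the vanishing of a $\mu$-invariant. Our argument uses none of these three.

Lemma~\ref{lem:key} is a variant of Rubin's height formula \cite{Rubin92,Rubin94}, whose underlying idea goes back to Coates and Wiles \cite{CW}. Other versions are in \cite[\S11]{Nekovar06}, \cite{Howard04} and \cite{BKS}, and Castella \cite{Castella17} applies one to Beilinson--Flach classes along the anticyclotomic line. That Howard's formula links the leading term of the Heegner class with one coefficient of the two-variable $L$-function is explained by Disegni \cite[\S5.1]{Disegni}. What we add is to apply reciprocity at the degenerate members of the pencil, which may be defined only over an extension of $\Qp$, and to notice that this determines the whole leading form.

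\subsection{Organisation}
Notation is collected in Section~\ref{sec:setting}, and the lemma is proved in Section~\ref{sec:key}. Section~\ref{sec:katz} deduces Theorem~\ref{thm:katz}. Sections~\ref{sec:heegner} and~\ref{sec:square}, which do not depend on Section~\ref{sec:katz}, deduce Theorem~\ref{thm:main}. Section~\ref{sec:final} comments on the scope of the method.

\section{Setting}\label{sec:setting}

\subsection{Curves and periods}\label{ss:curves}
We regard algebraic numbers as elements of both $\mathbf C$ and $\Cp$ through fixed embeddings. The model $E=E_D$ is minimal; its conductor $N$ has the same prime factors as $2D$, and its reduction at them is additive. For an elliptic curve $A/\Q$, let $\Omega_A$ be the volume of $A(\R)$ for a N\'eron differential and $\hat h$ the N\'eron--Tate height, normalised as in the Birch and Swinnerton-Dyer conjecture over $\Q$. The period lattice of $E$ is $\Omega_\infty\Z[i]$, where $\Omega_E=\omega_E\Omega_\infty$ and $\omega_E$ is $2$ for $D>0$ and $1-i$ for $D<0$. If $m$ is square-free and prime to $N$, the twist of $E$ by $\Q(\sqrt m)$ is $E_{m^2D}$, and rescaling $x$ by $|m|$ gives
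\begin{equation}\label{eq:twist}
\Omega_{E_{m^2D}}=\Omega_E/\sqrt{|m|}.
\end{equation}

The function $L_p(A,X)$ is that of \cite{MTT}, normalised by $\Omega_A$. Its constant term is $\Eu\,L(A,1)/\Omega_A$ when $A$ has unit root $\alpha$. For $A=E$ the constant term vanishes by \cite{CW} and the linear term by the functional equation, so \eqref{eq:qp} makes sense. Note that $\alpha\ne1$. For power series we write $G\doteq G'$ if $G=uG'$ for a power series $u$ with constant term $1$.

\subsection{Heights}\label{ss:heights}
Let $k$ be an imaginary quadratic field in which $p=w\bar w$ splits, $\tau$ its complex conjugation, $\Gamma$ the Galois group of its $\Zp^2$-extension and $\Lambda=\Zp[[\Gamma]]$. Let $\ell_c\colon\Gamma\to\Qp$ be the logarithm of the cyclotomic character, and $\ell_a\colon\Gamma\to\Qp$ a non-zero homomorphism on which $\tau$ acts by $-1$. We denote by $h_c,h_a$ the canonical $p$-adic height pairings on $E(k)$ for $\ell_c,\ell_a$ \cite{MT83}, extended $\Cp$-bilinearly. They are symmetric and invariant under the automorphisms of $E/k$, and
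\begin{equation}\label{eq:tau}
h_c(\tau P,\tau Q)=h_c(P,Q),\qquad h_a(\tau P,\tau Q)=-h_a(P,Q).
\end{equation}
They are normalised over $k$, so on rational points $h_c$ is twice the cyclotomic height $h^+$ over $\Q$, and $H=(h^+(P_a,P_b))_{a,b}$. The overall sign convention for heights will not matter. We write $\log_w\colon E(k)\otimes\Cp\to\Cp$ for the formal logarithm at $w$; it is non-zero on every point of $E(k)$ of infinite order.

\subsection{Two facts on complex \texorpdfstring{$L$}{L}-values}
Let $A/\Q$ have newform $f$ and modular parametrisation $\varphi$ with $\varphi(\infty)=0$, and put $\Omega_f=8\pi^2\int|f|^2dx\,dy$. Let $k'$ be an imaginary quadratic field of odd discriminant $-d'<-3$ in which the bad primes of $A$ split. For a character $\eta$ of its class group with $\eta^2=1$, let $y_\eta$ be the $\eta$-weighted sum of the conjugates over $k'$ of a Heegner point of conductor one on $A$. The Gross--Zagier formula \cite[Thm.~I.6.3]{GZ}, in the normalisation of \cite[Thm.~1.1]{CST}, is
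\begin{equation}\label{eq:GZ}
\frac{\sqrt{d'}\,\deg\varphi}{\Omega_f}\,L'(A/k',\eta,1)=2\,\hat h(y_\eta).
\end{equation}

We also use \cite[Theorem]{BFH}: given $A$ and a finite set of primes containing the bad ones, there is a fundamental discriminant, of the same sign as the root number of $A$, whose character $\chi'$ is $1$ at all these primes and satisfies $L(A^{\chi'},1)\ne0$.

\section{Leading forms and global reciprocity}\label{sec:key}

Let $k$ be as in \S\ref{ss:heights}. The rule $\gamma\mapsto\exp(X\ell_c(\gamma)+Y\ell_a(\gamma))$ makes $R=\Cp[[X,Y]]$ a flat $\Lambda$-algebra; let $\fm=(X,Y)$. The \emph{leading form} $L_\ini$ of a non-zero power series $L$, or of a vector of power series, is its non-zero homogeneous part of least degree.

We treat two cases together:
\begin{itemize}
\item $T=T^*=T_pE$;
\item $k=\Q(i)$, $T=T_{\bar w}E$ and $T^*=T_wE$, the two summands of $T_pE$.
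\end{itemize}
In both, $T^*=\Hom(T,\Zp(1))$ by the Weil pairing. Let $U,U^*$ be the summands of $E(k)\otimes\Cp$ that correspond to $T,T^*$. For $\nu\mid p$, let $T_\nu^-$ be the image of $T$ in the Tate module of the reduction of $E$ at $\nu$. In both cases $T_w^-$ has rank one. Put $V=T\otimes\Qp$ and $V_\nu^-=T_\nu^-\otimes\Qp$. We write $R\Gamma_\Iw$ for Iwasawa cohomology along the $\Zp^2$-extension, with ramification restricted to $Np$ in the global case, and $\HH^1=H^1_\Iw\otimes_\Lambda R$.

\begin{definition}
A series $L\in R$ is \emph{global} if there is a class $z\in\HH^1(k,T)$ whose image in $\HH^1(k_{\bar w},T^-_{\bar w})$ is zero, and whose image in $\HH^1(k_w,T_w^-)$ is sent to $L$ by some $R$-linear map $\HH^1(k_w,T_w^-)\to R$.
\end{definition}

Multiples of a global series are global. In particular the property does not depend on normalising constants or on translation by group elements.

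\begin{lemma}\label{lem:key}
Assume that $\Sha(E/k)[p^\infty]$ is finite and that $h_c$ is a perfect pairing on $U\times U^*$. Let $L\ne0$ be global. If $(x,y)\in\Cp^2$ and $P\in U^*$ satisfy
\[(xh_c+yh_a)(U,P)=0\qquad\text{and}\qquad\log_wP\ne0,\]
then $L_\ini(x,y)=0$.
\end{lemma}

\begin{proof}
\emph{The presentation.} Define a perfect complex $C$ over $R$ by the exact triangle
\begin{equation}\label{eq:triangle}
C\longrightarrow R\Gamma_\Iw(k,T)\otimes_\Lambda R\longrightarrow\bigoplus_{\nu\mid p}R\Gamma_\Iw(k_\nu,T_\nu^-)\otimes_\Lambda R .
\end{equation}
Since $R\Gamma(k_\nu,V)=0$ for $\nu\mid N$, the derived reduction $\bar C$ of $C$ modulo $\fm$ is the ordinary Selmer complex of $V$ with scalars extended to $\Cp$ \cite[8.10.1]{Nekovar06}. For $\nu\mid p$ the representation $V_\nu^-$ is unramified and Frobenius acts on it by $\alpha\ne1$, so its local cohomology is concentrated in degree one. The finiteness of $\Sha(E/k)[p^\infty]$ and global duality therefore give
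\[H^1(\bar C)=U,\qquad H^2(\bar C)=(U^*)^\vee,\qquad H^n(\bar C)=0\quad(n\ne1,2).\]
So a minimal free complex representing $C$ has the form
\[\Phi\colon U\otimes R\longrightarrow(U^*)^\vee\otimes R,\qquad\Phi\equiv0\pmod\fm,\]
in degrees one and two. The linear part $\Phi_1$ of $\Phi$ is the Bockstein map, which is the height pairing up to sign (\cite[11.1.4, 11.3.9]{Nekovar06} and \cite[\S8]{Nekovar93}):
\begin{equation}\label{eq:bockstein}
\Phi_1=\pm(Xh_c+Yh_a).
\end{equation}
In particular $\det\Phi_1\ne0$.

\emph{The relation.} By what was said about $V_w^-$, the module $\HH^1(k_w,T_w^-)$ is free of rank one, and a generator $b$ reduces to a generator $\bar b$ of $H^1(k_w,V_w^-)\otimes\Cp$. Let $\lambda\in(U^*)^\vee\otimes R$ represent the image of $(b,0)$ in $H^2(C)=\operatorname{coker}\Phi$ under the connecting map of \eqref{eq:triangle}. By the compatibility of local and global duality, the linear form $\lambda(0)$ on $U^*$ is, up to sign, the local Tate pairing with $\bar b$. This pairing identifies $H^1(k_w,V_w^-)$ with the dual of the line $E(k_w)\mathbin{\hat\otimes}\Qp$, so $\lambda(0)=c\log_w$ with $c\ne0$.

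The class $z$ maps to $(gb,0)$ for some $g\in R$, and $g$ divides $L$ by linearity. The image of a global class is killed by the connecting map. Hence $g\lambda$ lies in the image of $\Phi$, and
\[L\,\lambda=\Phi\,\xi\qquad\text{for some }\xi\in U\otimes R .\]

\emph{Leading forms.} We have $\lambda(0)\ne0$, so $\xi\ne0$; and $\Phi_1\xi_\ini\ne0$ because $\det\Phi_1\ne0$. Comparing leading forms gives
\[c\,L_\ini\,\log_w=\Phi_1\,\xi_\ini .\]
Substitute $(X,Y)=(x,y)$ and evaluate both linear forms at $P$. The right-hand side gives zero by \eqref{eq:bockstein}, and so $L_\ini(x,y)=0$.
\end{proof}

\section{The quadratic term of the Katz measure}\label{sec:katz}

\subsection{The measure}\label{ss:katz}
Take $k=K=\Q(i)$, $w=\fp$ the prime given by the embedding into $\Cp$, and $T=T_\fpb E$. Let $\psi$ be the Gr\"ossencharacter of $E$, $\ff=(f_0)$ its conductor and $\varpi=\psi(\fp)$. The group $G=\Gal(K(\ff p^\infty)/K)$ acts on $T_\fp E$ and $T_\fpb E$ by characters $\rho$ and $\bar\rho$. We take $\ell_a=\log_p(\rho/\bar\rho)$ and put $j=\frac12h_a([i]P_1,P_2)$.

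Let $W$ be the ring of Witt vectors of $\bar{\mathbf F}_p$ and $\mu\in W[[G]]$ the Katz measure, normalised as by Bannai and Kobayashi \cite[\S3]{BK}. Put
\[L_K(X,Y)=\int_G\exp(X\ell_c+Y\ell_a)\,\rho\,d\mu,\qquad\mathcal F(a,b)=L_K\Bigl(\frac{e(a-b)}2,\frac{e(a+b)}2\Bigr).\]
The interpolation formula \cite[Thm.~3.11]{BK} says that, for integers $a\ge b\ge0$,
\begin{equation}\label{eq:interp}
\mathcal F(a,b)=\Omega_p^{(a+b)e+1}\mathcal N(ae,be),
\end{equation}
where, with $t=m+n+1$,
\[\mathcal N(m,n)=\Bigl(\frac{f_0}{\Omega_\infty}\Bigr)^t\Bigl(1-\frac{\varpi^t}{p^{n+1}}\Bigr)\Bigl(1-\frac{\varpi^t}{p^{m+1}}\Bigr)m!\,\pi^nL(\bar\psi^t,m+1).\]
The $p$-adic period $\Omega_p\in W^\times$ satisfies $\Omega_p^e\equiv a_p^{-1}\pmod p$ \cite[II.4.3]{dS}. We need three further classical properties of $\mu$.

\begin{enumerate}
\item[(K1)] $L_K(X,0)\doteq f_0\,\omega_E\,\Omega_p\,L_p(E,X)$ \cite[Cor.~3.12]{BK}.
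\item[(K2)] $L_K(-X,Y)\doteq L_K(X,Y)$. This is the functional equation \cite[II.6.4]{dS}, whose sign at $\psi$ is the root number of $E$.
\item[(K3)] There is a $\Zp[[G]]$-linear Coleman map from the norm-coherent semilocal units above $\fp$ in $K(\ff p^\infty)$ to $W[[G]]$. For an ideal $\mathfrak a\ne(1)$ prime to $6p\ff$, it sends the elliptic unit attached to $\mathfrak a$ to $(\sigma_{\mathfrak a}-\mathrm N\mathfrak a)\mu$, up to a non-zero constant and an element of $G$ (\cite{Yager}, \cite[II.4.12--14]{dS}).
\end{enumerate}

Property (K3) shows that $L_K$ is global. Indeed, the residue degrees above $\fp$ are divisible by arbitrarily high powers of $p$, so Kummer theory identifies the semilocal units with the semilocal Iwasawa $H^1$ of $\Zp(1)$. Twist by $\rho^{-1}$, which changes $\Zp(1)$ into $T$ and $\mu$ into $\rho\mu$, and extend scalars to $R$. The factor $\sigma_{\mathfrak a}-\mathrm N\mathfrak a$ becomes a unit, with constant term $\psi(\mathfrak a)-\mathrm N\mathfrak a$. The condition at $\fpb$ is empty, since $T_\fpb^-=0$.

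\subsection{The quadratic form}
\begin{theorem}\label{thm:quadratic}
If $\Sha(E/K)[p^\infty]$ is finite and $\det H\ne0$, then
\[L_K\equiv f_0\,\omega_E\,\Omega_p\,\Eu\,q_p\,(X^2\det H-Y^2j^2)\pmod{\fm^3}.\]
\end{theorem}

\begin{proof}
By (K1) and \eqref{eq:qp}, it is enough to show that $L_K$ is congruent to some constant multiple of $X^2\det H-Y^2j^2$. We may assume $L_K\ne0$.

Let $r\in\Zp$ be the image of $i$. The vectors $P_a+r[i]P_a$ form a basis of $U$, and the vectors $P_a-r[i]P_a$ a basis of $U^*$. Since $\tau$ fixes $P_a$ and negates $[i]P_a$, \eqref{eq:tau} gives $h_a(P_a,P_b)=h_c([i]P_a,P_b)=0$. Using invariance under $[i]$, we find that $Xh_c+Yh_a$ has matrix $4(XH+rYJ)$ in these bases, where $J=\left(\begin{smallmatrix}0&j\\-j&0\end{smallmatrix}\right)$, and
\[\det(XH+rYJ)=X^2\det H-Y^2j^2 .\]
Choose $x\in\Cp$ with $x^2\det H=j^2$. The kernels of $xH+rJ$ and $-xH+rJ$ span $U^*$. This is clear if $j=0$, and otherwise they are eigenspaces of $rH^{-1}J$ for two different eigenvalues. As $\log_\fp(P_1-r[i]P_1)=2\log_\fp P_1\ne0$, one of the kernels contains a vector with non-zero logarithm.

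By Lemma~\ref{lem:key}, the leading form of $L_K$ vanishes at $(x,1)$ or at $(-x,1)$. By (K2) it is even in $X$, so it is divisible by $X^2-x^2Y^2$. Thus it is either a constant multiple of this form or of degree at least three.
\end{proof}

\subsection{Congruences and digits}
Put $M_n=\mathcal N(ne,ne)$, $T_1=\mathcal N(2e,0)$ and $B=T_1-2M_1+\mathcal N(0,2e)$. The rest of Theorem~\ref{thm:katz} follows by the computation of \cite[\S3]{CF}.

\begin{corollary}\label{cor:digits}
Assume in addition that $a_p\not\equiv1\pmod p$, and put $c=f_0\omega_E(a_p-1)^2$. Then, modulo $p^3$,
\begin{equation}\label{eq:congr}
M_1\equiv-c\,q_pj^2,\qquad T_1\equiv c\,q_p(\det H-j^2),\qquad B/2\equiv c\,q_p\det H,
\end{equation}
and all these quantities are divisible by $p^2$. If $v_p(j)=1$, $m\ge1$ and $y_0\in\Zp$ is congruent to $a_p^{-2}$ modulo $p$, then
\begin{equation}\label{eq:digits}
q_p\equiv\frac1{f_0\omega_Ee^2\Eu j^2}\sum_{n=1}^m(-1)^n\binom mn\frac{y_0^nM_n}{n^2}\pmod{p^{\beta-2}},
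\end{equation}
where $\beta=v_p(m!)+\min_{n\ge m+2}(n-v_p(n!))$, which is $m+2$ for $p\ge m+3$.
\end{corollary}

\begin{proof}
The coefficients of $\mathcal F$ in degree $n$ lie in $(p^n/n!)W$, which is contained in $p^3W$ for $n\ge3$. So by \eqref{eq:interp}, $\Omega_p^{2e+1}M_1$ and $\Omega_p^{2e+1}T_1$ are congruent modulo $p^3$ to the values of the quadratic part of $\mathcal F$ at $(1,1)$ and $(2,0)$, and these values lie in $p^2W$. The unit $\Omega_p^{-2e}e^2\Eu$ is congruent to $(a_p-1)^2$ modulo $p$, which gives the first two congruences. The third follows, because the complex functional equation gives $\mathcal N(0,2e)=(\mathrm N\ff)^eT_1\equiv T_1\pmod{p^3}$.

Now put $g(t)=(y_0\Omega_p^{-2e})^t\mathcal F(t,t)/(\Omega_pt^2)$. Its coefficient of $t^{n-2}$ lies in $(p^n/n!)W$. We have $g(n)=y_0^nM_n/n^2$ for $n\ge1$, and $g(0)=-f_0\omega_Ee^2\Eu j^2q_p$. The $m$-th finite difference at $0$ kills the monomials of degree less than $m$ and sends the others to multiples of $m!$. Hence $\sum_{n=0}^m(-1)^n\binom mng(n)\equiv0\pmod{p^\beta}$, which is \eqref{eq:digits}.
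\end{proof}

\section{The derived Heegner class}\label{sec:heegner}

\subsection{Hypotheses}
Now take $T=T_pE$ and $k=F$, an imaginary quadratic field of discriminant $-d$ and character $\chi$. The assumptions of Theorem~\ref{thm:main}, which hold for the rest of the paper, are the following.

\begin{hypothesis}\leavevmode
\begin{enumerate}
\item[(F1)] The primes dividing $Np$ split in $F$; in particular $d\equiv7\pmod8$.
\item[(F2)] $L(E^\chi,s)$ has a simple zero at $s=1$.
\item[(F3)] $L_p(E,X)$ vanishes to order exactly two.
\item[(F4)] $h_c(Q_v,Q_v)\ne0$, for the vector $Q_v$ of \eqref{eq:Qv}.
\end{enumerate}
\end{hypothesis}

We record their standard consequences. By \cite{GZ,Kolyvagin}, $E^\chi(\Q)$ has rank one and $\Sha(E^\chi/\Q)$ is finite. By Bertrand's theorem for CM curves \cite{Bertrand}, the height $h_3=h^+(P_3,P_3)$ of a generator is non-zero. The characteristic series of the cyclotomic Selmer group of $E$ divides $L_p(E,X)$ \cite[Thm.~12.3]{Rubin91}. Its order of vanishing is at least the rank of $E(\Q)$, with equality only if $\Sha(E/\Q)[p^\infty]$ is finite and $\det H\ne0$ \cite{PR84,Schneider}. So (F3) implies both of these, and $q_p\ne0$. It follows that $\Sha(E/F)[p^\infty]$ is finite. Finally $E(F)[p]=0$, because $F$ embeds in $\Q_2$, where $E$ has additive reduction, and $p\ge5$.

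The points $P_1,P_2,P_3$ form a basis of $U=U^*=E(F)\otimes\Cp$, on which $\tau$ acts by the signs $+,+,-$. By \eqref{eq:tau}, the matrices of $h_c$ and $h_a$ are
\[H_c=\begin{pmatrix}2H&0\\0&2h_3\end{pmatrix},\qquad H_a=\begin{pmatrix}0&v\\{}^tv&0\end{pmatrix},\qquad v=\begin{pmatrix}h_a(P_1,P_3)\\h_a(P_2,P_3)\end{pmatrix}.\]
Thus $H_c$ is invertible, the kernel of $H_a$ is spanned by $Q_v$ (as $v\ne0$ by (F4)), and
\begin{equation}\label{eq:det}
\det(XH_c+YH_a)=X\bigl(8h_3\det H\cdot X^2-h_c(Q_v,Q_v)\,Y^2\bigr).
\end{equation}

\subsection{The Rankin \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-function}
Let $f$ be the newform of $E$, $\varphi\colon X_0(N)\to E$ a parametrisation with $\varphi(\infty)=0$, and
\[\kappa_F=\frac{\sqrt d\,\Omega_E\,\Omega_{E^\chi}}{\Omega_f},\qquad S_F=\tfrac12\,\kappa_F\deg\varphi\cdot q_\infty(E^\chi).\]
Lemma~\ref{lem:SF} shows that this is the constant of Theorem~\ref{thm:main}. Let $L_f\in R$ be the two-variable $p$-adic $L$-function of Hida and Perrin-Riou \cite[Thm.~1.1]{PR87}. It interpolates $\sqrt d\,L(E/F,\bar\eta,1)/\Omega_f$, times the usual Euler factors and Gauss sums, at the characters $\eta$ of $\Gamma$ of finite order.

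Let $\mathcal S$ be the inverse limit of the $p$-adic Selmer groups of $E$ over the layers of the anticyclotomic $\Zp$-extension $F^a_\infty$. It is a module over $\Lambda^a=\Zp[[\sigma_a-1]]$, which we embed in $\Cp[[Y]]$ by $\sigma_a\mapsto\exp(\ell_a(\sigma_a)Y)$. If $x_n$ is a compatible sequence of Heegner points of conductor $p^n$, the norms of the points $\alpha^{-n}\varphi(x_n)-\alpha^{-n-1}\varphi(x_{n-1})$ define the $\Lambda$-adic Heegner class $\kappa_\infty\in\mathcal S$ \cite[\S0]{Howard05}. Its component over $F$ is $\kappa_\infty(0)=\Eu\,y_F$, where $y_F\in E(F)$ is the Heegner point.

We use four results about $L_f$.

\begin{enumerate}
\item[(L1)] $L_f(X,0)\doteq\kappa_F\,L_p(E,X)\,L_p(E^\chi,X)$ \cite[(1.1)]{PR87}.
\item[(L2)] $L_f(X,-Y)=L_f(X,Y)$, since the interpolation formula is invariant under $\eta\mapsto\eta^\tau$; and $L_f(0,Y)=0$ by the Heegner hypothesis \cite[\S0]{Howard05}.
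\item[(L3)] Howard's formula \cite[Thm.~B]{Howard05}, projected to $F_\infty^a$:
\[\deg\varphi\cdot\frac{\partial L_f}{\partial X}(0,Y)\doteq\mathfrak h(\kappa_\infty,\kappa_\infty).\]
Here $\mathfrak h\colon\mathcal S\times\mathcal S\to\Lambda^a\otimes\Qp$ is the $\Lambda$-adic cyclotomic height. It is linear in the first variable and semilinear for $\sigma_a\mapsto\sigma_a^{-1}$ in the second. The constant term of $\mathfrak h(s,s')$ is $\varepsilon\,h_c(s(0),s'(0))$, where the sign $\varepsilon=\pm1$ compares Howard's convention for the canonical height with ours and does not depend on the curve or the field.
\item[(L4)] For a suitable labelling of $w,\bar w$, there is a class in $H^1_\Iw(F,T)\otimes\Qp$, the Beilinson--Flach class, which is ordinary at $\bar w$, and a $\Lambda$-linear Coleman map $H^1_\Iw(F_w,T_w^-)\otimes\Qp\to\Lambda\otimes\Qp$ that sends its image to $L_f$, up to a non-zero constant and an element of $\Gamma$. See \cite[\S\S2.2, 4.1]{CGS} and \cite[Thm.~1.14]{BSTW}, which build on \cite[Thm.~B]{KLZ}. In other words, $L_f$ is global.
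\end{enumerate}

Statements (L1)--(L3) hold for every elliptic curve over $\Q$ with good ordinary reduction at $p$ and every field of odd discriminant $<-3$ in which $p$ and the bad primes split. The hypotheses of (L4) are that $p\nmid2N$ is ordinary and split in $F$, that $(d,N)=1$ and that $E(F)[p]=0$; complex multiplication is allowed.

We shall not need the value of $\varepsilon$, only the fact that the same sign occurs in Perrin-Riou's rank-one formula. To see this we repeat her derivation \cite[\S1]{PR87}.

\begin{lemma}\label{lem:rankone}
$L_p(E^\chi,X)=\varepsilon\,\Eu\,q_\infty(E^\chi)\,h_3\,X+O(X^2)$.
\end{lemma}

\begin{proof}
Put $A=E^\chi$; it has root number $-1$ and unit root $\alpha$, and $L_p(A,0)=0$. By \cite{BFH} there is an imaginary quadratic field $F'$, split at the primes dividing $Ndp$, such that the twist $A'$ of $A$ by $F'$ has $L(A',1)\ne0$. Let $y$ be the Heegner point of $A$ over $F'$, and let $c\ne0$ be $L(A',1)/\Omega_{A'}$ times the constant $\kappa_{F'}\deg\varphi$ of the pair $(A,F')$. Then (L1) and the constant term of (L3) for this pair, and \eqref{eq:GZ}, read
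\[c\,\Eu\,L_p'(A,0)=\varepsilon\,\Eu^2h_c(y,y),\qquad c\,L'(A,1)/\Omega_A=2\,\hat h(y).\]
As $A'(\Q)$ is finite, $y$ is a non-zero rational multiple of $P_3$ modulo torsion. Hence $h_c(y,y)/2\hat h(y)=h_3/\hat h(P_3)$, and dividing the two equations proves the lemma.
\end{proof}

\subsection{The cubic form}
\begin{proposition}\label{prop:cubic}
We have
\[\deg\varphi\cdot L_f\equiv\tfrac14\,\varepsilon\,\Eu^2S_F\,q_p\,\det(XH_c+YH_a)\pmod{\fm^4}.\]
\end{proposition}

\begin{proof}
By (L1), \eqref{eq:qp} and Lemma~\ref{lem:rankone}, the coefficient of $X^3$ on the left is
\[2\,\varepsilon\,\Eu^2S_F\,q_p\,h_3\det H\ne0,\]
which agrees with the right-hand side by \eqref{eq:det}. So the leading form of $L_f$ has degree at most three. By (F4), the cubic \eqref{eq:det} has three distinct zeros $(0:1)$, $(x:1)$ and $(x:-1)$ in $\mathbf P^1(\Cp)$. It suffices to show that the leading form of $L_f$ vanishes at all three.

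Let $P\ne0$ lie in the kernel of $xH_c+H_a$. Its $P_3$-coordinate is non-zero because $xH$ is invertible. By \eqref{eq:tau}, $\tau P$ lies in the kernel of $xH_c-H_a$. The difference $P-\tau P$ is a non-zero multiple of $P_3$, so $\log_wP$ and $\log_w\tau P$ are not both zero. By (L4) and Lemma~\ref{lem:key}, the leading form vanishes at one of the points $(x,\pm1)$. By (L2) it vanishes at the other, and at $(0,1)$.
\end{proof}

\subsection{The identity}\label{ss:identity}
Since $L'(E/F,1)=0$, the point $y_F$ is torsion by \eqref{eq:GZ}, and $\kappa_\infty(0)=0$ because $E(F)[p]=0$. As $H^0(F,T)=0$, the cohomology sequence for multiplication by $\sigma_a-1$ gives a unique $\kappa'\in H^1_\Iw(F^a_\infty,T)$ with
\[\kappa_\infty=(\sigma_a-1)\,\kappa' .\]
The module $\mathcal S$ is the kernel of the map from $H^1_\Iw(F^a_\infty,T)$ to the anticyclotomic local Iwasawa cohomology of the $T_\nu^-$, $\nu\mid p$. The target has no $(\sigma_a-1)$-torsion, because $H^0(F_\nu,T_\nu^-)=0$. So $\kappa'\in\mathcal S$, and the \emph{derived Heegner class} $\mathcal D=\kappa'(0)$ lies in the Selmer group $E(F)\otimes\Zp$.

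\begin{theorem}\label{thm:identity}
There is $\zeta\in\Qp^\times$ with $\mathcal D=\zeta Q_v$, and \eqref{eq:main} holds.
\end{theorem}

\begin{proof}
In the notation of the proof of Lemma~\ref{lem:key}, $\kappa'$ gives an element of $H^1(C\otimes^{\mathbf L}_RR/(X))=\ker\Phi(0,Y)$ with constant term $\mathcal D$. By \eqref{eq:bockstein}, the linear term of the equation $\Phi(0,Y)\kappa'=0$ is $H_a\mathcal D=0$. Hence $\mathcal D=\zeta Q_v$ with $\zeta\in\Qp$. By sesquilinearity,
\begin{align*}
\mathfrak h(\kappa_\infty,\kappa_\infty)&=(\sigma_a-1)(\sigma_a^{-1}-1)\,\mathfrak h(\kappa',\kappa')\\
&=-\varepsilon\,\ell_a(\sigma_a)^2\zeta^2\,h_c(Q_v,Q_v)\,Y^2+O(Y^3).
\end{align*}
By (L3), this coefficient of $Y^2$ is the coefficient of $XY^2$ in $\deg\varphi\cdot L_f$. By Proposition~\ref{prop:cubic} and \eqref{eq:det}, the latter is $-\frac14\varepsilon\,\Eu^2S_Fq_p\,h_c(Q_v,Q_v)$. Cancelling $-\varepsilon\,h_c(Q_v,Q_v)$ leaves
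\[\ell_a(\sigma_a)^2\zeta^2=\tfrac14\,\Eu^2S_F\,q_p\ne0 .\qedhere\]
\end{proof}

\section{The square class}\label{sec:square}

It remains to evaluate $S_F$ and to find its class modulo squares. The method, a comparison with a real twist of rank zero through a genus character, is that of \cite[\S6]{CF}.

\begin{lemma}\label{lem:SF}
The number $s_F=c_E^{-2}S_F$ is $q_\infty(E^\chi)$ for $D>0$ and $\frac12q_\infty(E^\chi)$ for $D<0$.
\end{lemma}

\begin{proof}
The N\'eron differential pulls back under $\varphi$ to $2\pi ic_Ef(z)\,dz$, and the period lattice has area $|\Omega_\infty|^2$. Hence $c_E^2\Omega_f=2\deg\varphi\,|\Omega_\infty|^2$. By \eqref{eq:twist}, $\kappa_F=\Omega_E^2/\Omega_f$, and so $s_F=\frac14|\omega_E|^2q_\infty(E^\chi)$.
\end{proof}

\begin{theorem}\label{thm:square}
We have $S_F\in\Tam(E)\cdot(\Q^\times)^2$. Consequently $q_ps_F$ and $q_p/\Tam(E)$ are squares in $\Qp^\times$.
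\end{theorem}

\begin{proof}
By \cite{BFH} there is a fundamental discriminant $m>0$, whose character $\chi_m$ is $1$ at the primes dividing $Nd$, such that $E'=E_{m^2D}$ has $L(E',1)\ne0$. Then $m\ne1$, $m\equiv1\pmod8$ and $E'(\Q)$ is finite.

The primes dividing $N$ split in $k'=\Q(\sqrt{-md})$. Let $\eta$ be the genus character of $k'$ for the factorisation $m\cdot(-d)$, so that $L(E/k',\eta,s)=L(E',s)L(E^\chi,s)$. The point $y_\eta$ lies in $(E'(\Q)\oplus E^\chi(\Q))\otimes\Q$, and hence equals $aP_3$ with $a\in\Q$. Since $\Omega_{E'}=\Omega_E/\sqrt m$ by \eqref{eq:twist}, formula \eqref{eq:GZ} gives
\[S_F\,\frac{L(E',1)}{\Omega_{E'}}=\frac{\sqrt{md}\,\deg\varphi}{\Omega_f}\cdot\frac{L(E',1)L'(E^\chi,1)}{2\,\hat h(P_3)}=a^2\ne0 .\]
Burungale and Flach \cite[Cor.~2]{BF} prove the full Birch and Swinnerton-Dyer formula for CM elliptic curves over $\Q$ with non-zero central value, so
\[\frac{L(E',1)}{\Omega_{E'}}=\frac{\#\Sha(E'/\Q)\,\Tam(E')}{\#E'(\Q)^2}.\]
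The order of the finite group $\Sha(E'/\Q)$ is a square, by Cassels's theorem. Thus $S_F\in\Tam(E')\cdot(\Q^\times)^2$.

At the primes dividing $N$, the integer $m$ is a local square, so $E$ and $E'$ have the same Tamagawa numbers there. At a prime $q\mid m$ the curve $E'$ has type $I_0^*$, and by Tate's algorithm its Tamagawa number is one more than the number of roots of $x^3-Dx$ modulo $q$. This is $4$ if $\bigl(\frac Dq\bigr)=1$ and $2$ otherwise. The second case occurs an even number of times, because $\prod_{q\mid m}\bigl(\frac Dq\bigr)=\chi_m(D)=1$, the character $\chi_m$ being even and equal to $1$ at the primes dividing $D$. So $\Tam(E')/\Tam(E)$ is a square, which proves the first assertion. The second follows, since $q_pS_F$ is a non-zero square by \eqref{eq:main}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:final}

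\subsection{Where main conjectures remain}
The proof of Theorem~\ref{thm:katz} invokes no main conjecture. The proof of \eqref{eq:main} invokes one divisibility in the cyclotomic main conjecture for $E/\Q$, and only to pass from (F3) to the finiteness of $\Sha(E/\Q)[p^\infty]$ and the non-vanishing of $\det H$. Section~\ref{sec:square} relies, as \cite{CF} does, on the rank-zero formula of \cite{BF}. The exact formula in rank one announced in \cite{OpenAI} would give $q_\infty(E^\chi)$ directly, but it is a far stronger result and we have not used it.

\subsection{Scope}
The paper \cite{CF} also has theorems on Rubin's elliptic-unit class and on the conjecture of Agboola and Castella. They are deduced there from Theorems~\ref{thm:katz} and~\ref{thm:main}, respectively, together with further results from the literature, and we have not revisited those deductions. Lemma~\ref{lem:key} detects zeros but not their multiplicities, which is why distinct zeros, or a symmetry, are needed. It is also insensitive to constant factors, so it says nothing about the valuation or the rationality of $q_p$.

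\end{document}
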